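\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\ol}{\overline}
\newcommand*{\tr}{\operatorname{tr}}
\newcommand*{\diag}{\operatorname{diag}}
\newcommand*{\sgn}{\operatorname{sgn}}
\renewcommand*{\Re}{\operatorname{Re}}
\renewcommand*{\Im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{(A\arabic{assumption})}

\title{U-shaped implied volatility in the correlated Heston model}
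\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in the Heston model with Feller's condition the Black--Scholes implied volatility is first strictly decreasing and then strictly increasing in the strike. This holds at every maturity and for every correlation in $(-1,1)$, and all parameters may depend on time. In particular, the smile is never W-shaped. For zero correlation the U-shape is a theorem of Renault and Touzi. We deduce the result from a statement on infinitely divisible laws with completely monotone jumps, whose proof combines a criterion in terms of Stein kernels with total positivity of order three. The Riccati equation of the Heston model places it in this class.
\end{abstract}

\section*{Introduction}

We determine the global shape of the implied volatility smile in four steps. First, in Section~\ref{sec:criterion}, we take a log-return $X$ with $E[e^X]=1$ and study its total implied volatility $v(k)$ at log-strike $k$, defined by
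\begin{equation}\label{eq:iv}
E\big[(e^X-e^k)^+\big]=\Phi\Big(-\frac{k}{v(k)}+\frac{v(k)}2\Big)-e^k\,\Phi\Big(-\frac{k}{v(k)}-\frac{v(k)}2\Big),\quad k\in\R .
\end{equation}
We call $v$ \emph{U-shaped} if it tends to $\infty$ as $|k|\to\infty$ and, for some $k^*$, is nonincreasing on $(-\infty,k^*]$ and nondecreasing on $[k^*,\infty)$. It is \emph{strictly U-shaped} if both monotonicities are strict. We give a sufficient condition in terms of the Stein kernels of the exponential tilts of $X$. Second, in Section~\ref{sec:onesided}, we prove determinantal inequalities for certain laws on the half-line. Third, in Section~\ref{sec:id}, we combine these results and show that $v$ is U-shaped whenever
\begin{equation*}
\log E[e^{zX}]=bz+z^2\int_{[-B,A]}\frac{m(da)}{1-az},\qquad m(da)\ge |a|\,da,
\end{equation*}
with $A\in(0,1)$, $B>0$ and a finite measure $m$. Finally, in Section~\ref{sec:heston}, we turn to the Heston model \cite{Heston} with time-dependent parameters,
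\begin{equation}\label{eq:heston}
\begin{split}
dS_t&=S_t\,\eta(t)\sqrt{V_t}\,\Big(\rho(t)\,dW_t+\sqrt{1-\rho(t)^2}\,dW^\perp_t\Big),\\
dV_t&=\kappa(t)(\theta(t)-V_t)\,dt+\sigma(t)\sqrt{V_t}\,dW_t .
\end{split}
\end{equation}
Our main result, Theorem~\ref{thm:heston}, states that under Feller's condition $2\kappa\theta\ge\sigma^2$ the smile of this model is strictly U-shaped at every maturity. The case in which Feller's condition fails, as it often does for calibrated parameters, is not settled here.

The closest earlier result is due to Renault \& Touzi \cite{RT}. They show that the smile is symmetric, with its minimum at the money and monotone on either side, if the volatility is independent of the Brownian motion driving the price. The price is then a mixture of Black--Scholes models with a common forward, a property that is lost under correlation. For the correlated Heston model the smile is well understood asymptotically: at extreme strikes by Lee \cite{Lee} and Friz, Gerhold, Gulisashvili \& Sturm \cite{FGGS}, at short maturities by Forde \& Jacquier \cite{FJ}, and at long maturities by Gatheral \& Jacquier \cite{GJ}. These results do not exclude a second local minimum at a given maturity. To our knowledge it was not known whether one can occur, even for constant parameters.

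The number of local minima is of interest because W-shaped smiles are observed before events such as earnings announcements. Glasserman \& Pirjol \cite{GP} bound the number of level crossings of a smile by the number of crossings between the density of $X$ and a Gaussian density, and use this to study lognormal mixtures. Keller-Ressel \cite{KR} shows that a mixture of two variance gamma laws can already produce a W-shape. Lucic \cite{Lucic} observes that local volatility need not be U-shaped even in uncorrelated models. Our argument does not count crossings of densities, and it does not use local volatility.

Laws with completely monotone jumps go back to Rogers \cite{Rogers}. Log-concavity of such laws is studied in Yamazato \cite{Yamazato}, and bell-shape in Kwa\'snicki \& Simon \cite{KS}. For constant parameters, del Ba\~no Rollin, Ferreiro-Castilla \& Utzet \cite{BFU} factorize the moment generating function of the Heston model into terms of Bessel type; Proposition~\ref{propo:heston} is a time-dependent counterpart of their factorization. From the theory of total positivity we use the composition formula and the standard totally positive kernels, see Karlin \cite{Karlin}. The link between total positivity and unitarily invariant random matrices is taken from Olshanski \& Vershik \cite{OV} and F\"orster, Kieburg \& K\"osters \cite{FKK}.

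\bigskip

\textbf{Notation:} We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\ol\Phi=1-\Phi$. The Laplace transform of a signed measure $\mu$ on $\R$ is $z\mapsto\int e^{zx}\mu(dx)$. For the log-return $X$ we put $M(z)=E[e^{zX}]$ and $L=\log M$. For a function $F$ and $s=(s_1,s_2,s_3)$, the first and second divided differences are $F[s_1,s_2]$ and $F[s]=F[s_1,s_2,s_3]$, and $F^{\otimes}(s)=F(s_1)F(s_2)F(s_3)$. Moreover, $\Delta(s)=\prod_{i<j}(s_j-s_i)$.

\section{A criterion for U-shaped smiles}\label{sec:criterion}

Let $X$ satisfy $E[e^X]=1$ and be unbounded above and below. Then \eqref{eq:iv} has a unique solution $v(k)\in(0,\infty)$. If $v$ is bounded on $[0,\infty)$ or on $(-\infty,0]$, then call or put prices have Gaussian decay in $k$, so that $M$ is finite on a half-line. Hence
\begin{equation}\label{eq:wings}
\{M<\infty\}\text{ bounded}\quad\Longrightarrow\quad v\text{ is unbounded on both half-lines.}
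\end{equation}

\begin{assumption}\label{A:smooth}
$X$ has a strictly positive $C^\infty$ density $f$. The set $\{M<\infty\}$ is bounded and contains $[0,1]$ in its interior.
\end{assumption}

For $u$ in a neighbourhood of $[0,1]$ let $P_u$ be the measure under which $X$ has the density $f_u(x)=e^{ux-L(u)}f(x)$, and let $E_u$ be its expectation. The Stein kernel \cite{Stein} of this law is the positive function
\begin{equation*}
\tau_u(k)=\frac1{f_u(k)}\int_k^\infty\big(x-L'(u)\big)f_u(x)\,dx=\frac{\partial_uP_u(X>k)}{f_u(k)} .
\end{equation*}

\begin{assumption}\label{A:stein}
For all $u_0,u_1\in[0,1]$ and all $\lambda_0,\lambda_1\ge0$, not both zero, the function $\tau=\lambda_0\tau_{u_0}+\lambda_1\tau_{u_1}$ satisfies $\tau''(k)>0$ whenever $\tau'(k)=0$.
\end{assumption}

We work with the following smooth functions of $(k,u)$:
\begin{equation*}
d=\Phi^{-1}\big(P_u(X>k)\big),\qquad p=\frac{\varphi(d)}{f_u(k)},\qquad q=\partial_ud,\qquad r=\partial_u\log p .
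\end{equation*}
Direct differentiation gives
\begin{equation}\label{eq:identities}
\partial_kd=-\frac1p,\qquad pq=\tau_u,\qquad r=L'(u)-k-dq,\qquad \partial_kq=\frac rp ,
\end{equation}
where the last identity follows from the first by differentiating in $u$. In particular $q>0$.

\begin{lemma}\label{lem:r}
Assume \ref{A:smooth} and \ref{A:stein}. For every $u\in[0,1]$ the function $r(\cdot,u)$ has exactly one zero. At this zero, $\partial_kr>0$ and $\partial_ur>0$.
\end{lemma}

\begin{proof}
Fix $u$ and use $y=-d(k,u)\in\R$ as the variable in place of $k$. Write $k=g(y)$, so that $X=g(Y)$ with $Y$ standard normal under $P_u$. Primes on $q$, $r$ and $\tau=\tau_u$ denote derivatives in $y$. Since $g'=p$, the identities \eqref{eq:identities} become
\begin{equation}\label{eq:ode}
q'=r,\qquad g-L'(u)=yq-r,\qquad (\varphi r)'=\varphi\,(q-p)=\varphi\,\frac{q^2-\tau}{q}.
\end{equation}
Moreover,
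\begin{equation}\label{eq:qphi}
q(y)\varphi(y)=E_u\big[(X-L'(u))1_{\{Y>y\}}\big]=E_u\big[(L'(u)-X)1_{\{Y<y\}}\big].
\end{equation}

1. Suppose that $r$ has no zero. Then $q$ is positive and monotone, hence bounded on a half-line. By \eqref{eq:qphi}, $|g(y)|\le C(1+|y|)$ on that half-line. Thus $X$ has a sub-Gaussian tail under $P_u$, which contradicts \ref{A:smooth}.

2. Let $r(y_0)=0$. We claim that $h=q^2-\tau$ is positive at $y_0$. By \ref{A:stein}, $\tau$ is strictly increasing on $[y_0,\infty)$ or strictly decreasing on $(-\infty,y_0]$. The two cases are symmetric, and we consider the first. With $\alpha=\varphi r$ we have
\begin{equation*}
\alpha'=\frac{\varphi}{q}\,h,\qquad h'=\frac{2q}{\varphi}\,\alpha-\tau' .
\end{equation*}
The coefficients of this linear system are positive, and $\alpha(y_0)=0$. If $h(y_0)\le0$, it follows that $\alpha\le0$ and $h<0$ on $(y_0,\infty)$. Then $\alpha$ is strictly decreasing there, so $q'\le-c/\varphi$ for some $c>0$ and all large $y$. This is impossible because $q>0$. Hence $h(y_0)>0$, that is, $r'(y_0)>0$. As this holds at every zero, the zero is unique and $q$ attains its global minimum at $y_0$.

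3. By \eqref{eq:ode},
\begin{equation*}
(g-L'(u))^2\varphi=(q^2+r^2)\varphi-(yq^2\varphi)' .
\end{equation*}
By \eqref{eq:qphi}, the Cauchy--Schwarz inequality and the bound $|y|\,\ol\Phi(|y|)<\varphi(y)$, we have $yq^2\varphi\to0$ as $|y|\to\infty$. Therefore $L''(u)=E_u[(q^2+r^2)(Y)]$. Computing $\partial_u^2P_u(X>k)$ in two ways gives
\begin{equation*}
\varphi(y)\,(\partial_uq+yq^2)=E_u\Big[\big((X-L'(u))^2-L''(u)\big)1_{\{Y>y\}}\Big],
\end{equation*}
where $\partial_u$ is taken at fixed $k$. It follows that
\begin{equation*}
\varphi(y)\,\partial_uq=E_u\Big[\big((q^2+r^2)(Y)-L''(u)\big)1_{\{Y>y\}}\Big].
\end{equation*}
Put $N=(q^2+r^2)(Y)-q(y_0)^2$, which is almost surely positive by part 2. By \eqref{eq:identities}, $\partial_ur=L''(u)-q^2+y\,\partial_uq$. At $y_0$ this equals
\begin{equation*}
\Big(1+\frac{y_0\Phi(y_0)}{\varphi(y_0)}\Big)E_u\big[N1_{\{Y>y_0\}}\big]+\Big(1-\frac{y_0\ol\Phi(y_0)}{\varphi(y_0)}\Big)E_u\big[N1_{\{Y<y_0\}}\big].
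\end{equation*}
Both brackets are positive, again because $|y|\,\ol\Phi(|y|)<\varphi(y)$.
\end{proof}

\begin{theo}\label{thm:criterion}
Under \ref{A:smooth} and \ref{A:stein} the smile $v$ is strictly U-shaped.
\end{theo}

\begin{proof}
1. The call price equals $P_1(X>k)-e^kP_0(X>k)$, and its derivative in $k$ is $-e^kP_0(X>k)$. If $v'(k)=0$, comparison with \eqref{eq:iv} gives $d(k,0)=-k/v-v/2$ and $d(k,1)=-k/v+v/2$. Then $\varphi(d(k,1))=e^k\varphi(d(k,0))$, and hence $p(k,1)=p(k,0)$. In view of \eqref{eq:wings} it suffices to show that the equation $p(k,1)=p(k,0)$ has at most one solution.

For $0\le u_0\le u_1\le1$ define
\begin{equation*}
\Gamma(k,u_0,u_1)=\int_0^1r\big(k,u_0+t(u_1-u_0)\big)\,dt ,
\end{equation*}
so that $(u_1-u_0)\Gamma=\log p(k,u_1)-\log p(k,u_0)$. Call $(k,u_0,u_1)$ \emph{bad} if $\Gamma=0$ and $\partial_k\Gamma\le0$. We show that there is no bad triple. Then $\Gamma(\cdot,0,1)$ has a positive derivative at each zero, and so it has at most one zero.

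2. By Lemma~\ref{lem:r} and the implicit function theorem, the zero of $r(\cdot,u)$ depends continuously on $u$. If $\Gamma=0$, then $r(k,u)=0$ for some $u\in[u_0,u_1]$. Hence the bad triples form a compact set. By Lemma~\ref{lem:r} none of them has $u_0=u_1$. Suppose that the set is nonempty, and choose a bad triple $(k_0,u_0,u_1)$ for which $u_1-u_0$ is minimal. An index $i$ will denote evaluation at $u=u_i$.

Since $\partial_ur>0$ at every zero of $r$, the function $r(k_0,\cdot)$ has at most one zero in $[0,1]$. Its integral over $[u_0,u_1]$ vanishes, so
\begin{equation}\label{eq:signs}
r_0<0<r_1\qquad\text{at }k_0 .
\end{equation}
Let $G(k)=\log p(k,u_1)-\log p(k,u_0)$. We claim that
\begin{equation}\label{eq:Gineq}
G'(k)\ge-C\,|G(k)|\qquad\text{for $k$ near $k_0$}.
\end{equation}
If $G(k)>0$, then by \eqref{eq:signs} we can restore the equation $\Gamma=0$ at $k$ by decreasing $u_1$ by an amount $O(G(k))$. If $G(k)<0$, we increase $u_0$ instead. If $G(k)=0$, we move both endpoints inwards by arbitrarily small amounts. In each case the new interval is shorter, so the new triple is not bad. This gives \eqref{eq:Gineq}.

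Since $G(k_0)=0$ and $G'(k_0)\le0$, inequality \eqref{eq:Gineq} and Taylor's formula imply
\begin{equation}\label{eq:cusp}
G'(k_0)=G''(k_0)=0,\qquad G'''(k_0)\ge0 .
\end{equation}

3. Put $\vartheta=-f'/f$ and $\delta=\partial_k\log p$. By \eqref{eq:identities},
\begin{equation}\label{eq:delta}
\delta=\frac dp+\vartheta-u,\qquad \partial_k\delta=\vartheta'-\frac1{p^2}-\frac{d\,\delta}{p},\qquad \tau_u'=\delta\,\tau_u+r .
\end{equation}
We evaluate at $k_0$. From $G=G'=0$ we obtain $p_0=p_1$, $\delta_0=\delta_1$ and $d_1-d_0=p_0(u_1-u_0)$. Hence $G''=-(u_1-u_0)\delta_0$, and so $\delta_0=\delta_1=0$ by \eqref{eq:cusp}. Consequently $\partial_k\delta_0=\partial_k\delta_1=:\varepsilon$. One more differentiation gives $\partial_k^2\delta_i=\vartheta''-d_i\varepsilon/p_0$, that is, $G'''=-(u_1-u_0)\varepsilon$. Thus $\varepsilon\le0$. The last identity in \eqref{eq:delta} now yields
\begin{equation*}
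r_i=\tau_{u_i}',\qquad \partial_kr_i=\tau_{u_i}''-\varepsilon\,\tau_{u_i}\ge\tau_{u_i}'' .
\end{equation*}
Let $\tau=\tau_{u_1}/r_1-\tau_{u_0}/r_0$, with the constants $r_i$ taken at $k_0$. By \eqref{eq:signs} both weights are positive, and $\tau'(k_0)=0$. So $\tau''(k_0)>0$ by \ref{A:stein}.

For small $t\ge0$ define $u_i(t)$ near $u_i$ by $\log p(k_0,u_i(t))=\log p_0-t$. Then $u_i'(0)=-1/r_i$, so the interval shrinks while $\Gamma$ remains zero at $k_0$. Since $\partial_u\delta=\partial_kr$,
\begin{equation*}
\frac{d}{dt}\Big|_{t=0}\Big(\delta(k_0,u_1(t))-\delta(k_0,u_0(t))\Big)=-\frac{\partial_kr_1}{r_1}+\frac{\partial_kr_0}{r_0}\le-\tau''(k_0)<0 .
\end{equation*}
Hence $(k_0,u_0(t),u_1(t))$ is bad for small $t>0$. This contradicts minimality.
\end{proof}

\section{Determinantal inequalities for one-sided laws}\label{sec:onesided}

Assumption \ref{A:stein} will be obtained from the sign of a $3\times3$ determinant. In this section we treat the positive and the negative part of $X$ separately. All signed measures below have finite total variation and exponential moments near $0$.

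\begin{defi}
Let $F_1,F_2,F_3$ be the Laplace transforms of signed measures $\mu_1,\mu_2,\mu_3$. Let $D$ be the restriction of
\begin{equation*}
\sum_{\pi\in S_3}\sgn(\pi)\,\mu_{\pi(1)}\otimes\mu_{\pi(2)}\otimes\mu_{\pi(3)}
\end{equation*}
to $\{x_1<x_2<x_3\}$. The triple $(F_1,F_2,F_3)$ is \emph{positive} if $D\ge0$.

We denote by $\cP$ the set of functions, defined near $0\in\R^3$, of the form
\begin{equation*}
s\mapsto\int e^{\tr(\diag(s)H)}\,\nu(dH),
\end{equation*}
where $\nu$ is a finite, positive, unitarily invariant measure on the Hermitian $3\times3$ matrices with exponential moments near $0$.
\end{defi}

The measure $D$ is multilinear and alternating in $(F_1,F_2,F_3)$. The set $\cP$ is a convex cone. It is closed under $s\mapsto-s$ and, since measures can be convolved, under products. By Lemma~\ref{lem:hciz}, a triple is positive if and only if $\det(F_j(s_i))/\Delta(s)\in\cP$. In particular,
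\begin{equation}\label{eq:divdiff}
(F,\,zF,\,KF)\text{ is positive}\quad\Longleftrightarrow\quad F^\otimes(s)\,K[s]\in\cP .
\end{equation}

Let $A>0$ and let $\Theta\colon(0,A)\to\{1,2,\dots\}$ be a step function with finitely many steps. Put
\begin{equation}\label{eq:onesided}
\ell(z)=\int_0^A\frac{z\,\Theta(a)}{1-az}\,da,\qquad F=e^{\ell}.
\end{equation}
Writing $\Theta-1$ as a finite sum of indicators of intervals $(c_j,a_j)$, we obtain
\begin{equation}\label{eq:rational}
F(z)=\frac1{1-Az}\prod_j\frac{1-c_jz}{1-a_jz},\qquad 0\le c_j<a_j\le A .
\end{equation}
The $j$-th factor is the Laplace transform of a mixture of $\delta_0$ and the exponential law with mean $a_j$. So $F$ is the Laplace transform of a probability density $g$ on $(0,\infty)$, and $g$ is an exponential polynomial there.

\begin{lemma}\label{lem:base}
The function $(\log g)'$ is nonincreasing and convex on $(0,\infty)$. The triple $(F,zF,\ell'F)$ is positive.
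\end{lemma}

\begin{proof}
We add the factors in \eqref{eq:rational} one at a time. We show by induction that $(\log g)'$ is nonincreasing and convex and that $e^{x/A}g(x)$ is nondecreasing. This is clear for the exponential density with mean $A$. The last property is preserved by convolution with any positive measure on $[0,\infty)$.

Now convolve $g$ with the factor belonging to $(c,a)$. Since $a\le A$, the function $h(x)=e^{x/a}g(x)$ is nondecreasing. The new density, multiplied by $e^{x/a}$, is proportional to $H$ or to $h+\lambda H$, where $H(x)=\int_0^xh$ and $\lambda>0$. Lemma~\ref{lem:convex} completes the induction.

The functions $F$, $zF$ and $\ell'F$ are the Laplace transforms of
\begin{equation*}
g(x)\,dx,\qquad -g'(x)\,dx-g(0+)\delta_0,\qquad xg(x)\,dx .
\end{equation*}
On $\{0<x_1<x_2<x_3\}$ the density of $D$ is $g(x_1)g(x_2)g(x_3)$ times the determinant with rows $(1,-(\log g)'(x_i),x_i)$. This determinant is nonnegative because $(\log g)'$ is convex. On $\{0=x_1<x_2<x_3\}$ the density of $D$ in $(x_2,x_3)$ is $g(0+)g(x_2)g(x_3)(x_3-x_2)\ge0$.
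\end{proof}

For $u<1/A$ define
\begin{equation}\label{eq:ab}
\mathbf a(s)=F^\otimes(s)\,\ell'[s],\qquad \mathbf b_u(s)=F^\otimes(s)\,\big(\ell'[u,\cdot]\big)[s].
\end{equation}
The next result obtains the positivity of $\mathbf b_u$ from that of $\mathbf a$. The proof runs the transition kernels of a squared Bessel process whose dimension changes over time.

\begin{propo}\label{propo:onesided}
We have $\mathbf a\in\cP$. For $u\le u'<1/A$ we have $\mathbf b_u\in\cP$ and $\mathbf b_{u'}-\mathbf b_u\in\cP$.
\end{propo}

\begin{proof}
The first claim is Lemma~\ref{lem:base} together with \eqref{eq:divdiff}.

1. For $h>0$ and an integer $n\ge0$ let $Q_{h,n}$ be the following Markov kernel on $[0,\infty)$. From $x$, draw a Poisson variable $J$ with mean $x/h$, and then a gamma variable with shape $n+J$ and scale $h$, where shape $0$ means $\delta_0$. The Poisson kernel and the gamma kernel are totally positive, and this remains true when $\delta_0$ is included as the first member of the gamma family. By the basic composition formula \cite[Chapter~1]{Karlin}, $Q_{h,n}$ maps positive triples carried by $[0,\infty)$ to positive triples. It acts on Laplace transforms by
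\begin{equation*}
\Psi(z)\ \longmapsto\ (1-hz)^{-n}\,\Psi\Big(\frac z{1-hz}\Big).
\end{equation*}

Fix $t\in(0,A)$. Choose $0=t_0<\dots<t_N=t$ such that $\Theta$ equals a constant $n_j+1$ on $(t_{j-1},t_j)$. Apply $Q_{t_j-t_{j-1},n_j}$ successively for $j=N,\dots,1$. With $\tilde z=z/(1-tz)$, the composition acts by
\begin{equation}\label{eq:flow}
\Psi(z)\ \longmapsto\ \Psi(\tilde z)\exp\Big(\int_0^t\frac{z\,(\Theta(a)-1)}{1-az}\,da\Big).
\end{equation}

2. Let $\ell_t$ and $F_t$ be given by \eqref{eq:onesided} for the step function $\Theta(t+\cdot)$ on $(0,A-t)$. Then
\begin{equation*}
\ell_t(\tilde z)=\int_t^A\frac{z\,\Theta(a)}{1-az}\,da,\qquad \ell_t'(\tilde z)=(1-tz)^2\int_t^A\frac{\Theta(a)}{(1-az)^2}\,da .
\end{equation*}
By Lemma~\ref{lem:base} the triple $(F_t,zF_t,\ell_t'F_t)$ is positive. The map \eqref{eq:flow} sends it to $((1-tz)F,\,zF,\,K_tF)$, where
\begin{equation*}
K_t(z)=(1-tz)^3\int_t^A\frac{\Theta(a)}{(1-az)^2}\,da .
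\end{equation*}
Adding $t$ times the second entry to the first, we see that $(F,zF,K_tF)$ is positive. Here $K_tF$ is the Laplace transform of a positive measure of mass at most $\ell'(0)$. By linearity in the third entry,
\begin{equation}\label{eq:mix}
F^\otimes(s)\int_0^A\omega(t)K_t[s]\,dt\in\cP\qquad\text{for every bounded measurable }\omega\ge0 .
\end{equation}

3. For $u<1/A$ and $0<a<A$ we have
\begin{equation*}
\int_0^a\frac{4(1-tz)^3}{(1-tu)^5}\,dt=\frac1{z-u}\Big(1-\frac{(1-az)^4}{(1-au)^4}\Big).
\end{equation*}
After multiplication by $(1-az)^{-2}$, the right-hand side becomes
\begin{equation*}
\frac{(1-az)^{-2}-(1-au)^{-2}}{z-u}+\frac{(1-au)^2-(1-az)^2}{(1-au)^4(z-u)} .
\end{equation*}
The second term is affine in $z$, so its second divided difference vanishes. Integrating against $\Theta(a)\,da$, we obtain
\begin{equation*}
\mathbf b_u(s)=F^\otimes(s)\int_0^A\frac4{(1-tu)^5}\,K_t[s]\,dt .
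\end{equation*}
The weight is positive and nondecreasing in $u$. Both remaining claims follow from \eqref{eq:mix}.
\end{proof}

\section{Infinitely divisible laws with completely monotone jumps}\label{sec:id}

We now consider log-returns of the following form.

\begin{assumption}\label{A:id}
There are $A\in(0,1)$, $B>0$, $b\in\R$ and a finite measure $m$ on $[-B,A]$ with $m(da)\ge|a|\,da$ such that $L(1)=0$ and
\begin{equation}\label{eq:id}
L(z)=bz+z^2\int_{[-B,A]}\frac{m(da)}{1-az},\qquad -\frac1B<z<\frac1A .
\end{equation}
\end{assumption}

The function $z^2/(1-az)$ is the cumulant function of a centred Gaussian law if $a=0$, and of a centred compound Poisson law with exponential jumps otherwise. Hence, for every finite measure $m\ge0$, the right-hand side of \eqref{eq:id} belongs to an infinitely divisible law. Note also that
\begin{equation}\label{eq:log}
-\log(1-cz)-cz=z^2\int_{\min(c,0)}^{\max(c,0)}\frac{|a|}{1-az}\,da,\qquad c\in\R .
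\end{equation}
So the lower bound on $m$ says that $X$ has as an independent summand the difference of two independent exponential variables with means $A$ and $B$. In particular, $X$ is unbounded in both directions and $\{M<\infty\}=(-1/B,1/A)$.

We first treat a dense family of such laws.

\begin{propo}\label{propo:stein}
Assume \ref{A:id} with $m(da)=|a|\,\Theta(a)\,da+\frac\gamma2\,\delta_0(da)$, where $\gamma>0$ and $\Theta\colon(-B,A)\to\{1,2,\dots\}$ is a step function with finitely many steps. Then \ref{A:smooth} and \ref{A:stein} hold.
\end{propo}

\begin{proof}
1. We can write $X=X_+-X_-+Z$ with independent summands, where $Z$ is Gaussian with variance $\gamma$ and $X_\pm$ are of the form \eqref{eq:onesided}. This gives \ref{A:smooth}. By Lemma~\ref{lem:base} the densities of $X_\pm$ are log-concave, and hence so is $f$. Let $L_+$ and $L_-$ be the cumulant functions of $X_+$ and $-X_-$, and let $M_0=e^{L_++L_-}$.

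By Fubini's theorem, $\tau_uf$ has the Laplace transform $M(z)\,L'[u,z]$, and
\begin{equation*}
L'[u,z]=U_u(z)+V_u(z)+\gamma,\qquad U_u=L_+'[u,\cdot],\quad V_u=L_-'[u,\cdot].
\end{equation*}
The formula
\begin{equation*}
U_u(z)=\int_0^A\Big(\frac a{(1-au)(1-az)^2}+\frac a{(1-au)^2(1-az)}\Big)\Theta(a)\,da
\end{equation*}
shows that $U_u$ is the Laplace transform of a positive measure on $(0,\infty)$. In the same way, $V_u$ is the Laplace transform of a positive measure on $(-\infty,0)$.

Fix $u_0\le u_1$ and $\lambda_0,\lambda_1$ as in \ref{A:stein}. Let $h_+$ and $h_-$ be the measures with Laplace transforms $U=\sum_i\lambda_iU_{u_i}$ and $V=\sum_i\lambda_iV_{u_i}$. Then
\begin{equation}\label{eq:split}
\tau=\tau_++\tau_-+\gamma(\lambda_0+\lambda_1),\qquad \tau_\pm=\frac{h_\pm*f}{f}.
\end{equation}
Since $f$ is log-concave, $f(x-y)/f(x)$ is nondecreasing in $x$ for $y>0$. Hence $\tau_+'\ge0$.

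2. We show that the triple $(M_0,UM_0,VM_0)$ is positive. Put
\begin{equation*}
\begin{aligned}
\mathbf a^+&=(e^{L_+})^\otimes(s)\,L_+'[s],&\qquad \mathbf b^+_i&=(e^{L_+})^\otimes(s)\,U_{u_i}[s],\\
\mathbf a^-&=-(e^{L_-})^\otimes(s)\,L_-'[s],&\qquad \mathbf b^-_i&=(e^{L_-})^\otimes(s)\,V_{u_i}[s].
\end{aligned}
\end{equation*}
Then $\mathbf a^+$ and $\mathbf b_i^+$ are the functions $\mathbf a(s)$ and $\mathbf b_{u_i}(s)$ of \eqref{eq:ab} for $X_+$. Likewise, $\mathbf a^-$ and $\mathbf b_i^-$ are the functions $\mathbf a(-s)$ and $\mathbf b_{-u_i}(-s)$ for $X_-$. By Proposition~\ref{propo:onesided},
\begin{equation}\label{eq:incone}
\mathbf a^\pm,\quad \mathbf b_i^\pm,\quad \mathbf b_1^+-\mathbf b_0^+,\quad \mathbf b_0^--\mathbf b_1^-\quad\text{belong to }\cP .
\end{equation}
Row reduction and the product rule $(zU)[s]=s_3U[s]+U[s_1,s_2]$ give
\begin{equation*}
\frac{\det\big(1,U(s_i),V(s_i)\big)_{i=1}^3}{\Delta(s)}=U[s_1,s_2]V[s]-V[s_1,s_2]U[s]=(zU)[s]\,V[s]-(zV)[s]\,U[s].
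\end{equation*}
Moreover, $zU_u=L_+'-L_+'(u)+uU_u$, and similarly for $V_u$. Multiplying by $M_0^\otimes(s)$, we therefore obtain
\begin{equation*}
\sum_{i,j=0}^1\lambda_i\lambda_j\Big(\mathbf a^+\mathbf b_j^-+\mathbf a^-\mathbf b_i^++(u_i-u_j)\,\mathbf b_i^+\mathbf b_j^-\Big).
\end{equation*}
The terms containing $u_i-u_j$ add up to
\begin{equation*}
\lambda_0\lambda_1(u_1-u_0)\Big((\mathbf b_1^+-\mathbf b_0^+)\,\mathbf b_0^-+\mathbf b_0^+\,(\mathbf b_0^--\mathbf b_1^-)\Big).
\end{equation*}
By \eqref{eq:incone} the whole sum lies in $\cP$. Lemma~\ref{lem:hciz} shows that the measure $D$ of the triple is nonnegative. It is not zero, because $1,U,V$ are linearly independent: $U$ is singular at $1/A$, where $V$ is analytic, and $V$ is singular at $-1/B$.

3. Let $g_Z$ be the density of $Z$. The functions $f$, $\tau_+f$ and $\tau_-f$ are the convolutions of $g_Z$ with the three measures from part 2. By the composition formula their Wronskian at $x$ equals
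\begin{equation*}
\int\det\big(g_Z^{(i-1)}(x-y_j)\big)_{i,j=1}^3\,D(dy)=\gamma^{-3}\int\Delta(y)\prod_{j=1}^3g_Z(x-y_j)\,D(dy)>0 .
\end{equation*}
By \eqref{eq:split} the same Wronskian is
\begin{equation*}
f^3(\tau_+'\tau_-''-\tau_-'\tau_+'')=f^3(\tau_+'\tau''-\tau'\tau_+'').
\end{equation*}
At a zero of $\tau'$ we thus have $\tau_+'\tau''>0$. Since $\tau_+'\ge0$, it follows that $\tau''>0$.
\end{proof}

\begin{theo}\label{thm:id}
Under \ref{A:id} the smile $v$ is U-shaped.
\end{theo}

\begin{proof}
The finite measure $m-|a|\,da\ge0$ is a weak limit of finite sums of atoms located in $(-B,A)\setminus\{0\}$. Each such atom is a weak limit of measures $N|a|1_J(a)\,da$, with integers $N$ and shrinking intervals $J$. Hence there are measures $m_n$ of the form in Proposition~\ref{propo:stein} that converge weakly to $m$.

Define $L_n$ by \eqref{eq:id} with $m_n$, choosing the drift so that $L_n(1)=0$. Then $L_n\to L$ on $(-1/B,1/A)$, so the corresponding laws converge weakly. Put prices therefore converge, and so do call prices by put-call parity. Thus the smiles $v_n$ converge pointwise to $v$.

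By Proposition~\ref{propo:stein} and Theorem~\ref{thm:criterion}, each $v_n$ is U-shaped. In the limit we obtain $v(k_2)\le\max(v(k_1),v(k_3))$ for all $k_1<k_2<k_3$. Together with \eqref{eq:wings} and the continuity of $v$, this proves the claim.
\end{proof}

\begin{remark}\label{rem:sums}
Assumption~\ref{A:id} is preserved under independent sums: the measures add, and the union of the intervals $[-B,A]$ is again such an interval. By \eqref{eq:log}, it holds for every variance gamma law with $E[e^X]=1$ and shape parameter at least $1$. Theorem~\ref{thm:id} does not extend to mixtures of such laws, by the example in \cite{KR}.
\end{remark}

\section{The Heston model with time-dependent parameters}\label{sec:heston}

Fix a maturity $T>0$ and initial values $S_0>0$ and $V_0\ge0$. Let $W$ and $W^\perp$ be independent Brownian motions, and let $(S,V)$ be the solution of \eqref{eq:heston} with $V\ge0$. We put $X=\log(S_T/S_0)$. The Black--Scholes implied volatility at strike $S_0e^k$ is then $v(k)/\sqrt T$.

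\begin{assumption}\label{A:feller}
The functions $\eta,\kappa,\theta,\sigma,\rho$ are bounded and piecewise continuous on $[0,T]$. The functions $\eta$, $\sigma$ and $1-\rho^2$ are bounded below by a positive constant, $\kappa\ge0$, and
\begin{equation*}
2\kappa(t)\theta(t)\ge\sigma(t)^2,\qquad t\in[0,T].
\end{equation*}
\end{assumption}

For constant parameters and $\eta=1$ this means $\sigma>0$, $\kappa>0$, $|\rho|<1$ and $2\kappa\theta\ge\sigma^2$.

In the differential equations of this section $t$ is the time to maturity, and all coefficients, also under the integrals, are evaluated at $T-t$. The Riccati equation of the model is
\begin{equation}\label{eq:riccati}
\partial_t\psi=\frac{\eta^2}2(z^2-z)+(\rho\sigma\eta z-\kappa)\psi+\frac{\sigma^2}2\psi^2,\qquad\psi(0,z)=0 .
\end{equation}
We use the exponential-affine formula
\begin{equation}\label{eq:affine}
L(z)=V_0\,\psi(T,z)+\int_0^T\kappa\theta\,\psi(t,z)\,dt,\qquad z\in(0,1).
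\end{equation}
Formulas of this type are due to Heston \cite{Heston} and, with time dependence, to Filipovi\'c \cite{Filipovic}. For continuous coefficients and constant $\rho$, \eqref{eq:affine} is a special case of Ackermann, Kruse \& Overbeck \cite[Theorem~2.1 and Proposition~4.3]{AKO}.

The usual argument applies under \ref{A:feller}. For $z\in(0,1)$ the solution of \eqref{eq:riccati} is nonpositive and cannot explode to $-\infty$. By It\^o's formula,
\begin{equation*}
(S_s/S_0)^z\exp\Big(\psi(T-s,z)V_s+\int_0^{T-s}\kappa\theta\,\psi(t,z)\,dt\Big),\qquad s\in[0,T],
\end{equation*}
is a local martingale. It is dominated by $(S/S_0)^z$, and $S$ is a nonnegative supermartingale. Its values at stopping times are therefore bounded in $L^{1/z}$. So it is a martingale, and \eqref{eq:affine} follows.

\begin{propo}\label{propo:heston}
Under \ref{A:feller} the log-return $X$ satisfies \ref{A:id}.
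\end{propo}

\begin{proof}
1. For $z\in\C$ let $(w_1,w_2)$ solve the linear system
\begin{equation*}
\partial_tw_1=\frac{\eta^2}2(z-1)\,w_2+(\rho\sigma\eta z-\kappa)\,w_1,\qquad \partial_tw_2=-\frac{\sigma^2}2\,z\,w_1,
\end{equation*}
with $w_1(0)=0$ and $w_2(0)=1$. The two functions have no common zero. They are entire in $z$, real for real $z$, and of exponential type by Gronwall's inequality. As long as $w_2\ne0$, put $\chi=w_1/w_2$. Then $\psi=z\chi$ solves \eqref{eq:riccati}, and
\begin{equation}\label{eq:w2}
w_2(t,z)=\exp\Big(-\int_0^t\frac{\sigma^2}2\,\psi\Big).
\end{equation}
The function $H=\Im(w_1\ol{w_2})$ satisfies $H(0)=0$ and
\begin{equation*}
\partial_tH=(\rho\sigma\eta\Re z-\kappa)H+\frac{\Im z}2\Big(\eta^2|w_2|^2+2\rho\sigma\eta\Re(w_1\ol{w_2})+\sigma^2|w_1|^2\Big).
\end{equation*}
The last bracket is positive because $|\rho|<1$. For $\Im z>0$ and $t>0$ it follows that $w_2\ne0$ and $\Im\chi>0$. In particular, all zeros of $w_2(t,\cdot)$ are real.

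2. The set of real $z$ with $w_2(\cdot,z)>0$ on $[0,T]$ is open. By \eqref{eq:w2} it contains $[0,1]$. Let $I$ be its component containing $[0,1]$. For $z\in I$ we have
\begin{equation*}
\partial_t\chi=\frac z2\big(\eta^2+2\rho\sigma\eta\chi+\sigma^2\chi^2\big)-\frac{\eta^2}2-\kappa\chi\qquad\text{on }[0,T].
\end{equation*}
For large $|z|$ this gives $\sgn(z)\,\partial_t\arctan\chi\ge c|z|$ with a constant $c>0$. So $I$ is bounded, and we write $I=(-1/B,1/A)$ with $A\in(0,1)$ and $B>0$.

Let $z$ be an endpoint of $I$. Then $w_2(\cdot,z)$ is nonnegative on $[0,T]$ and has a zero $t_0$. Since $zw_1(t_0,z)\ne0$, the function would change sign at $t_0$ if $t_0<T$. Hence $w_2(T,z)=0$.

3. For $z\in I$, the right-hand side of \eqref{eq:affine} equals
\begin{equation*}
-\log w_2(T,z)+zR(z),\qquad R(z)=V_0\,\chi(T,z)+\int_0^T\Big(\kappa\theta-\frac{\sigma^2}2\Big)\chi(t,z)\,dt .
\end{equation*}
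By Hadamard's factorization theorem,
\begin{equation*}
w_2(T,z)=e^{cz}\prod_j(1-a_jz)e^{a_jz},\qquad c\in\R,\quad\sum_ja_j^2<\infty .
\end{equation*}
By parts 1 and 2, all $a_j$ lie in $[-B,A]$, and both $A$ and $-B$ occur among them. By \eqref{eq:log}, the function $-\log w_2(T,z)$ has the form \eqref{eq:id} with a finite measure $m_1\ge|a|\,da$ on $[-B,A]$.

The function $R$ is analytic on $(\C\setminus\R)\cup I$ and real on $I$. By Feller's condition and part 1, $\Im R\ge0$ on the upper half-plane. The Nevanlinna representation \cite[Chapter~II]{Donoghue} states that such a function has the form
\begin{equation*}
R(z)=R(0)+c_1z+\int_{\R\setminus I}\Big(\frac1{x-z}-\frac1x\Big)\mu(dx),
\end{equation*}
with $c_1\ge0$, $\mu\ge0$ and $\int x^{-2}\mu(dx)<\infty$. The substitution $a=1/x$ shows that $zR(z)$ has the form \eqref{eq:id} with a finite measure $m_2\ge0$ on $[-B,A]$.

Thus the right-hand side of \eqref{eq:affine} is the cumulant function of a law of the form \eqref{eq:id} with $m=m_1+m_2$. It agrees with $L$ on $(0,1)$, so this is the law of $X$. Finally, $\psi(\cdot,1)=0$ gives $L(1)=0$.
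\end{proof}

\begin{theo}\label{thm:heston}
Assume \ref{A:feller}. Then there is a strike $K^*\in(0,\infty)$ such that the Black--Scholes implied volatility of the model \eqref{eq:heston} at maturity $T$ is strictly decreasing on $(0,K^*]$ and strictly increasing on $[K^*,\infty)$. It tends to infinity as the strike tends to $0$ or $\infty$.
\end{theo}

\begin{proof}
By Proposition~\ref{propo:heston} and Theorem~\ref{thm:id}, $v$ is U-shaped. It remains to show that $v$ is not constant on any interval. For this it suffices to prove that $v$ is real analytic.

Conditionally on $W$, the variable $X$ is Gaussian with variance at least $c\int_0^TV_s\,ds$, where $c>0$. With $\lambda=c\xi^2/2$ we obtain
\begin{equation*}
\big|E[e^{i\xi X}]\big|\le E\Big[e^{-\lambda\int_0^TV_s\,ds}\Big]=\exp\Big(-V_0\,y(T)-\int_0^T\kappa\theta\,y(t)\,dt\Big),
\end{equation*}
where $y\ge0$ solves $y'=\lambda-\kappa y-\sigma^2y^2/2$ with $y(0)=0$. There is $c'>0$ such that, for large $\lambda$, we have $y'\ge\lambda/2$ whenever $y\le c'\sqrt\lambda$. Hence $y\ge c'\sqrt\lambda$ on $[T/2,T]$ for large $\lambda$. As $\kappa\theta$ is bounded below by a positive constant, the characteristic function of $X$ decays exponentially.

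So $X$ has a real analytic density $f$. The call price $C(k)$ satisfies $C''-C'=e^kf$ and is therefore analytic. By the implicit function theorem, so is $v$.
\end{proof}

\begin{corollary}
Under \ref{A:feller}, every level of implied volatility is attained by at most two strikes. In particular, the smile is not W-shaped. This statement and Theorem~\ref{thm:heston} also hold for multi-factor models in which $S$ is a finite product of independent processes of the form \eqref{eq:heston}, each satisfying \ref{A:feller}.
\end{corollary}

\begin{proof}
The first claim is immediate from Theorem~\ref{thm:heston}. In the multi-factor case \ref{A:id} holds by Remark~\ref{rem:sums}. The characteristic function still decays exponentially, so the proof of Theorem~\ref{thm:heston} applies.
\end{proof}

\appendix

\section{Auxiliary results}

The first lemma identifies positive triples with elements of $\cP$. It is used in Sections~\ref{sec:onesided} and~\ref{sec:id}.

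\begin{lemma}\label{lem:hciz}
A triple $(F_1,F_2,F_3)$ is positive if and only if $\det(F_j(s_i))/\Delta(s)$ belongs to $\cP$.
\end{lemma}

\begin{proof}
The formula of Harish-Chandra \cite{HC} and Itzykson \& Zuber \cite{IZ} states that
\begin{equation*}
\int_{U(3)}e^{\tr(\diag(s)\,U\diag(x)U^*)}\,dU=\frac{2\det(e^{s_ix_j})}{\Delta(s)\Delta(x)},
\end{equation*}
where $dU$ is the normalized Haar measure. By the composition formula,
\begin{equation*}
\det(F_j(s_i))=\int\det(e^{s_ix_j})\,D(dx).
\end{equation*}
Let $\nu$ be the image of $dU\otimes\frac12\Delta(x)D(dx)$ under $(U,x)\mapsto U\diag(x)U^*$. This is a unitarily invariant signed measure, and its Laplace transform at $\diag(s)$ is $\det(F_j(s_i))/\Delta(s)$.

If $D\ge0$, this function therefore lies in $\cP$. Conversely, suppose that it lies in $\cP$ with representing measure $\nu'\ge0$. By invariance, the Laplace transforms of $\nu$ and $\nu'$ agree at all Hermitian matrices near $0$. Hence $\nu=\nu'\ge0$. The image of $\nu$ under the ordered eigenvalues is $\frac12\Delta(x)D(dx)$, and so $D\ge0$.
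\end{proof}

The second lemma provides the induction step in Lemma~\ref{lem:base}. For Gaussian $h$, the convexity of $h/H$ is an inequality of Sampford \cite{Sampford}.

\begin{lemma}\label{lem:convex}
Let $h$ be an exponential polynomial that is positive on $(0,\infty)$. Suppose that $w=h'/h$ is nonnegative, nonincreasing and convex there. Let $H(x)=\int_0^xh$ and $\lambda>0$. Then $(\log H)'$ and $(\log(h+\lambda H))'$ are nonincreasing and convex on $(0,\infty)$.
\end{lemma}

\begin{proof}
Put $y=H/h$ and $\zeta=y'=1-wy$. Log-concavity of $h$ gives $wH\le h$, so $0\le\zeta\le1$. In particular $R=(\log H)'=1/y$ is nonincreasing. Differentiating $R'=R(w-R)$ twice and eliminating $w$ and $w'$, we obtain
\begin{equation*}
R'''=\Big(\frac{3R'}R-R\Big)R''-\frac{2(R')^3}{R^2}+Rw''\ge\Big(\frac{3R'}R-R\Big)R'' .
\end{equation*}
Near $0$, the function $R$ is a positive multiple of $1/x$ plus an analytic function, so $R''>0$ there. The differential inequality then gives $R''>0$ on $(0,\infty)$.

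Let $n=-w'\ge0$, so that $y''=ny-w\zeta$. The inequality $R''\ge0$ means $yy''\le2\zeta^2$, that is,
\begin{equation}\label{eq:sampford}
ny^2\le\zeta(1+\zeta).
\end{equation}
With $Y=1+\lambda y\ge1$ we have $\omega:=(\log(h+\lambda H))'=(w+\lambda)/Y$, which is nonincreasing. Using $w''\ge0$ and $(w+\lambda)y=Y-\zeta$, we compute
\begin{equation*}
\frac{y^2Y^2}\lambda\,\omega''\ge ny^2(3\zeta-Y)+\zeta(Y-\zeta)\Big(1+\zeta-\frac{2\zeta}Y\Big).
\end{equation*}
If $Y\le3\zeta$, both terms on the right are nonnegative. If $Y>3\zeta$, then by \eqref{eq:sampford} the right-hand side is at least
\begin{equation*}
\zeta(1+\zeta)(3\zeta-Y)+\zeta(Y-\zeta)\Big(1+\zeta-\frac{2\zeta}Y\Big)=2\zeta^3\Big(1+\frac1Y\Big)\ge0 .\qedhere
\end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKO} J.~Ackermann, T.~Kruse, and L.~Overbeck. Inhomogeneous affine Volterra processes. \emph{Stochastic Process. Appl.}, 150:250--279, 2022.

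\bibitem{BFU} S.~del Ba\~no Rollin, A.~Ferreiro-Castilla, and F.~Utzet. A new look at the Heston characteristic function. arXiv:0902.2154, 2009.

\bibitem{Donoghue} W.~F. Donoghue, Jr. \emph{Monotone Matrix Functions and Analytic Continuation}. Springer, 1974.

\bibitem{Filipovic} D.~Filipovi\'c. Time-inhomogeneous affine processes. \emph{Stochastic Process. Appl.}, 115:639--659, 2005.

\bibitem{FJ} M.~Forde and A.~Jacquier. Small-time asymptotics for implied volatility under the Heston model. \emph{Int. J. Theor. Appl. Finance}, 12:861--876, 2009.

\bibitem{FKK} Y.-P. F\"orster, M.~Kieburg, and H.~K\"osters. Polynomial ensembles and P\'olya frequency functions. arXiv:1710.08794, 2017.

\bibitem{FGGS} P.~Friz, S.~Gerhold, A.~Gulisashvili, and S.~Sturm. On refined volatility smile expansion in the Heston model. \emph{Quant. Finance}, 11:1151--1164, 2011.

\bibitem{GJ} J.~Gatheral and A.~Jacquier. Convergence of Heston to SVI. \emph{Quant. Finance}, 11:1129--1132, 2011.

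\bibitem{GP} P.~Glasserman and D.~Pirjol. W-shaped implied volatility curves and the Gaussian mixture model. \emph{Quant. Finance}, 23:557--577, 2023.

\bibitem{HC} Harish-Chandra. Differential operators on a semisimple Lie algebra. \emph{Amer. J. Math.}, 79:87--120, 1957.

\bibitem{Heston} S.~L. Heston. A closed-form solution for options with stochastic volatility with applications to bond and currency options. \emph{Rev. Financ. Stud.}, 6:327--343, 1993.

\bibitem{IZ} C.~Itzykson and J.-B. Zuber. The planar approximation. II. \emph{J. Math. Phys.}, 21:411--421, 1980.

\bibitem{Karlin} S.~Karlin. \emph{Total Positivity, Vol.~I}. Stanford University Press, 1968.

\bibitem{KR} M.~Keller-Ressel. W-shaped implied volatility curves in a variance-gamma mixture model. arXiv:2209.14726, 2022.

\bibitem{KS} M.~Kwa\'snicki and T.~Simon. Characterisation of the class of bell-shaped functions. arXiv:1910.07752, 2019.

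\bibitem{Lee} R.~W. Lee. The moment formula for implied volatility at extreme strikes. \emph{Math. Finance}, 14:469--480, 2004.

\bibitem{Lucic} V.~Lucic. (Convex) order restored: Gatheral's conjecture in uncorrelated models. arXiv:2612.07824, 2026.

\bibitem{OV} G.~Olshanski and A.~Vershik. Ergodic unitarily invariant measures on the space of infinite Hermitian matrices. arXiv:math/9601215, 1996.

\bibitem{RT} E.~Renault and N.~Touzi. Option hedging and implied volatilities in a stochastic volatility model. \emph{Math. Finance}, 6:279--302, 1996.

\bibitem{Rogers} L.~C.~G. Rogers. Wiener--Hopf factorization of diffusions and L\'evy processes. \emph{Proc. London Math. Soc.}, 47:177--191, 1983.

\bibitem{Sampford} M.~R. Sampford. Some inequalities on Mill's ratio and related functions. \emph{Ann. Math. Statist.}, 24:130--132, 1953.

\bibitem{Stein} C.~Stein. \emph{Approximate Computation of Expectations}. Institute of Mathematical Statistics, 1986.

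\bibitem{Yamazato} M.~Yamazato. On strongly unimodal infinitely divisible distributions of class CME. \emph{Theory Probab. Appl.}, 40:518--532, 1995.

\end{thebibliography}

\end{document}
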